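\documentclass[11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{observation}{Observation}
\newtheorem{fact}{Fact}

\newcommand{\V}{\mathcal{V}}
\newcommand{\VR}{\mathrm{VR}}
\newcommand{\pred}{\mathrm{pred}}
\newcommand{\sms}{S\setminus\{s\}}

\begin{document}

\title{A short proof of expected linear-time deletion\\ in abstract Voronoi diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Junginger and Papadopoulou proved that a site can be deleted from an abstract Voronoi diagram in expected time linear in the complexity of its region. Their proof develops a theory of relaxed, order-dependent diagrams and a special time analysis for them. We prove the same theorem, under the same assumptions, using only ordinary Voronoi diagrams. We insert the neighbors of the deleted site in random order and maintain their entire diagram. Each new site is located by a walk around the tree that the deleted site would erase from the current diagram. The walks for the different choices of the last site are bounded by disjoint portions of one tour around one tree. Thus, standard backwards analysis gives constant expected time per insertion.

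\paragraph{Keywords:} abstract Voronoi diagram; site-deletion; randomized incremental construction; backwards analysis.
\end{abstract}

\section{Introduction}\label{sec:intro}

The Voronoi diagram of a set of sites divides the plane according to which site is nearest. When a site is deleted, its region must be distributed among its neighbors, and the rest of the diagram stays as it is. One would like to perform this update in time proportional to the complexity of the region.

For point sites, Aggarwal et al.~\cite{AGSS89} achieved this deterministically, and Chew~\cite{Chew90} gave a very simple randomized method. In the abstract setting, Klein and Lingas~\cite{KL94} and Bohler et al.~\cite{BKLL18} obtained linear-time algorithms for certain tree-like and forest-like diagrams in which each site has a single face. These do not cover deletion, where one neighbor may receive many faces of the deleted region.

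Junginger and Papadopoulou~\cite{JP18,JP} solved the abstract deletion problem in expected linear time, following related work on segments by Khramtcova and Papadopoulou~\cite{KP}. They insert the boundary edges of the deleted region one at a time into a relaxed structure, the \emph{Voronoi-like diagram}. They prove that this structure is unique and that it admits an insertion operation, which has six cases. The structure depends on the insertion order, so the time analysis in the arXiv version of~\cite{JP} compares different orders within groups of permutations obtained from Levenshtein's deletion-correcting codes. Papadopoulou~\cite{P23} later gave a more general theory of Voronoi-like graphs, which relies on that work for the deletion bound. We know of no other proof.

\paragraph{Abstract Voronoi diagrams.}
In Klein's framework~\cite{K89}, a site is just an element of a finite set $S$. Every two sites $p,q$ have a \emph{bisector} $J(p,q)=J(q,p)$, a curve that is the common boundary of two open \emph{dominance regions} $D(p,q)$ and $D(q,p)$. For $p\in T\subseteq S$, let
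\[
\VR(p,T)=\bigcap_{q\in T\setminus\{p\}}D(p,q),
\qquad
\V(T)=\mathbb{R}^2\setminus\bigcup_{q\in T}\VR(q,T)
\]
be the \emph{Voronoi region} of $p$ and the \emph{Voronoi diagram} of $T$. As in~\cite{JP}, we require the following for all non-empty $T\subseteq S$.
\begin{enumerate}\itemsep=0pt
\item[(A1)] The regions $\VR(p,T)$ are non-empty and path-connected.
\item[(A2)] Their closures cover the plane.
\item[(A3)] Every bisector, together with the point at infinity, is a Jordan curve on the sphere.
\item[(A4)] Two bisectors have finitely many common points, and they cross at each of them.
\end{enumerate}
The bisectors $J(p,\cdot)$ are called \emph{$p$-related}. We also adopt the general position assumption of~\cite{JP}: no point lies on three $p$-related bisectors.

\paragraph{Our results.}
We give a short proof of the deletion theorem of~\cite{JP}: $\V(\sms)\cap\VR(s,S)$ can be computed in expected time linear in the complexity of $\partial\VR(s,S)$, whether or not the region is bounded (Theorem~\ref{thm:deletion}).

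The proof has two ideas. First, we insert whole sites, and we keep their diagram also \emph{outside} the region of $s$. Then regions are connected, insertion is the ordinary one, and the diagram does not depend on the insertion order. All that remains is to find one edge that conflicts with the new site. Second, we mark one point on $\partial\VR(s,S)$ for each neighbor of $s$. For any subset of the neighbors, the marks keep their cyclic order around $s$, and they cut the tour around the conflict tree of $s$ into one portion per site. Following the portion of the new site leads to a conflict, and the average portion has constant length.

The two-phase scheme is Chew's~\cite{Chew90}, as is the analysis now called backwards analysis (see Seidel~\cite{S93}). Lemmas~\ref{lem:local}, \ref{lem:tree} and~\ref{lem:update} are known in substance from the incremental constructions of Mehlhorn et al.~\cite{MMO91} and Klein et al.~\cite{KMM93}; compare also~\cite[Lemma~1]{JP}. We include their proofs. Our marks play the role of the \emph{core arcs} of~\cite{KP,JP}, where an insertion also begins with a scan from a recorded neighbor. Tracing a known structure through the current diagram to speed up location appears in Devillers~\cite{D92}. Our contribution is the search of Section~\ref{sec:insert} and its analysis. No result of~\cite{JP18,JP,P23} is used.

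\section{Preliminaries}\label{sec:prelim}

As usual~\cite{KMM93,JP}, we work inside a large Jordan curve $\Gamma$ that encloses all bisector intersections and is crossed exactly twice by each bisector. From now on, regions are clipped to the interior of $\Gamma$, and $\V(T)$ consists of $\Gamma$ and the part of the diagram inside it. The outer face belongs to a dummy site $s_\infty\notin S$, with $J(p,s_\infty)=\Gamma$ for all $p$. Edges on $\Gamma$ are treated like all other edges, and edges include their endpoints. The \emph{labels} of an edge are the sites of its two faces. We write $T+t$ for $T\cup\{t\}$, and $\overline X$ for the closure of $X$.

From the literature we need only the basic structure of an abstract Voronoi diagram, which in general position reads as follows.

\begin{fact}[\cite{K89,KMM93}]\label{fact}
For $T\subseteq S$ with $|T|\ge2$, $\V(T)$ is a connected plane graph. Its bounded faces are the $|T|$ Voronoi regions, and each is bounded by a simple cycle. An edge with labels $q,r$ lies on $J(q,r)$. Every vertex has degree~$3$ and is incident to three distinct faces. Two related bisectors meet at most twice.
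\end{fact}

By Euler's formula, $\V(T)$ has $2|T|-2$ vertices and $3|T|-3$ edges. Let $\deg(q,T)$ be the number of edges, or equivalently of vertices, on $\partial\VR(q,T)$. Then
\begin{equation}\label{eq:deg}
\sum_{q\in T}\deg(q,T)\le 6|T|.
\end{equation}
By definition, a region can only grow when other sites are removed; we call this \emph{monotonicity}.

A diagram is stored as a doubly connected edge list with labels, and each site points to one edge of its region. As in~\cite{JP}, elementary operations on a constant number of related bisectors take constant time. These are finding their intersections, ordering such points along a bisector, and deciding on which side of one bisector a piece of another lies.

The \emph{tour} of a plane tree is the closed walk around it that keeps the tree to its left. It takes the rightmost edge at an inner vertex and turns back at a leaf. A \emph{move} is the traversal of one edge. The tour makes two moves per edge and visits each leaf once.

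\begin{observation}\label{obs:tour}
If a plane tree lies in a closed topological disk and all its leaves lie on the boundary, then the tour visits the leaves in their counterclockwise order along the boundary.
\end{observation}

This familiar property also holds when the tree runs along the boundary, as one sees by prolonging the leaves outwards to the boundary of a slightly larger disk.

\begin{definition}
Let $T\subset S$, $|T|\ge2$, and $t\in S\setminus T$. The \emph{conflict tree} of $t$ is
\[K(t,T)=\V(T)\cap\overline{\VR(t,T+t)}.\]
An edge of $\V(T)$ \emph{conflicts} with $t$ if it meets $K(t,T)$.
\end{definition}

The next two lemmas hold for all such $T$ and $t$. We will apply them both to the site being inserted and to the site being deleted.

\begin{lemma}\label{lem:local}
Let $Z=\overline{\VR(t,T+t)}$. For every $q\in T$ the following hold.
\begin{enumerate}[(a)]\itemsep=0pt
\item $\VR(q,T+t)=\VR(q,T)\setminus Z$. Thus, $\V(T)$ and $\V(T+t)$ coincide outside $Z$, including their labels.
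\item If $e$ is an edge of $\VR(q,T)$, then $e\cap K(t,T)=e\cap\overline{D(t,q)}$. Every point of $e\cap J(t,q)$ is a crossing in the interior of $e$.
\end{enumerate}
\end{lemma}

\begin{proof}
The open set $\VR(q,T)\cap D(t,q)$ misses $\VR(q,T+t)$. By monotonicity it also misses $\VR(r,T+t)$ for every other $r\in T$. Hence (A2) gives the first inclusion in
\[\VR(q,T)\cap D(t,q)\subseteq Z\subseteq\overline{D(t,q)},\]
and the second holds by definition. Since $Z$ is closed, it also contains $\VR(q,T)\cap\overline{D(t,q)}$ and $\overline{\VR(q,T)}\cap D(t,q)$. The former gives~(a), because $\VR(q,T+t)=\VR(q,T)\setminus\overline{D(t,q)}$. The latter gives $e\cap D(t,q)\subseteq Z$. By general position, $J(t,q)$ avoids the endpoints of $e$, and by (A4) and the choice of $\Gamma$ it crosses $e$ wherever they meet. So every point of $e\cap J(t,q)$ is a limit of points of $e\cap D(t,q)$, and (b) follows.
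\end{proof}

\begin{lemma}\label{lem:tree}
\begin{enumerate}[(a)]\itemsep=0pt
\item For $q\in T$, the points of $J(t,q)\cap\partial\VR(q,T)$ are exactly the vertices of $\V(T+t)$ incident to the regions of both $t$ and $q$.
\item $K(t,T)$ is a tree with $2\deg(t,T+t)-3$ edges. Its leaves are the vertices of $\partial\VR(t,T+t)$. Its inner vertices are vertices of $\V(T)$ and have degree~$3$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Suppose $J(t,q)$ crosses an edge with labels $q,r$ at a point $z$. By Lemma~\ref{lem:local}, the edge lies in $Z$ on one side of $z$, and it survives with its labels on the other side. So $z$ is incident to the faces of $t,q,r$ in $\V(T+t)$, and it is a vertex. Conversely, a vertex incident to the faces of $t,q,r$ lies on $J(t,q)$, and by monotonicity it is incident to the faces of $q$ and $r$ in $\V(T)$.

(b) By Lemma~\ref{lem:local}(b), $K=K(t,T)$ is a finite graph with two kinds of vertices: the vertices of $\V(T)$ in $Z$, which have degree~$3$ in $K$, and the crossings in~(a), which have degree~$1$. Let their numbers be $k$ and $\ell$. By~(a), the latter are the vertices of $\partial\VR(t,T+t)$, so $\ell=\deg(t,T+t)$.

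A cycle in $K$ would enclose some region $\VR(q,T)$. As $Z$ is a closed disk, it would contain this region, and $\VR(q,T+t)$ would be empty. Thus, $K$ is a forest.

The diagram $\V(T+t)$ has two more vertices than $\V(T)$, and the two agree outside $Z$. Hence $\ell-k=2$. But each component of $K$, being a tree with degrees $1$ and $3$, contributes exactly $2$ to $\ell-k$. So $K$ is a single tree, with $\ell+k-1=2\ell-3$ edges.
\end{proof}

A conflict tree need not be stored. By Lemma~\ref{lem:local}(b), its part on any given edge of $\V(T)$ can be found in constant time. Thus, given $\V(T)$, a conflict test takes constant time, and so does one move of the tour of $K(t,T)$.

\section{Problem formulation, marks and their order}\label{sec:marks}

Let $s$ be the site to be deleted, let $R=\VR(s,S)$, and let $h=\deg(s,S)$. No two consecutive edges of $\partial R$ lie on $\Gamma$, so counting such edges changes $h$ by a factor of at most two. We may assume $|S|\ge3$. Our task is to compute the tree
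\[K(s,\sms)=\V(\sms)\cap\overline R.\]
Let $N\subseteq\sms$ be the set of \emph{neighbors} of $s$, that is, the sites whose regions share an edge with $R$, and let $m=|N|\le h$. Only these sites matter.

\begin{lemma}\label{lem:neighbors}
All labels of $K(s,\sms)$ belong to $N+s_\infty$. If $m\ge2$, then $K(s,\sms)=K(s,N)$, with the same labels.
\end{lemma}

\begin{proof}
Let $K=K(s,\sms)$. From one leaf to the next, the tour of $K$ keeps a single face of $\V(\sms)$ on its right. This face is incident to a leaf, so by Lemma~\ref{lem:tree} its site is in $N+s_\infty$. The tour passes both sides of every edge, which proves the first claim.

Thus, a neighborhood of $K$ is covered by the closed faces of sites in $N+s_\infty$. By monotonicity, $\V(\sms)$ and $\V(N)$ coincide in this neighborhood, including their labels. By Lemma~\ref{lem:local}(b), so do $K$ and $K(s,N)$. Since $K(s,N)$ is connected, it equals $K$.
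\end{proof}

If $m=1$, then $K(s,\sms)\subseteq\Gamma$, and $R$ is simply merged with the region of its neighbor. In the following we assume $m\ge2$.

For each $q\in N$, choose one edge of $\partial R$ with labels $s,q$, and a point $x_q$ in its interior. We call $x_q$ the \emph{mark} of $q$. The counterclockwise order of the marks along $\partial R$ defines a \emph{cyclic order} on $N$, and thus on each of its subsets.

Let $U\subseteq N$, $|U|\ge2$, and $q\in U$. By monotonicity, $x_q$ is also interior to an edge of $\V(U+s)$ with labels $s,q$.

\begin{definition}
Let $y(q,U)$ be the first vertex after $x_q$ on $\partial\VR(s,U+s)$, in counterclockwise direction. By Lemma~\ref{lem:tree}, it is a leaf of $K(s,U)$.
\end{definition}

The boundary $\partial\VR(s,U+s)$ may have many unmarked edges, including some that have no counterpart on $\partial R$. We need no information about them beyond their total number.

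\begin{lemma}\label{lem:marks}
\begin{enumerate}[(a)]\itemsep=0pt
\item If we follow $J(s,q)$ from $x_q$, with $D(s,q)$ on the left, then $y(q,U)$ is the first point at which we meet $\partial\VR(q,U)$.
\item The leaves $y(q,U)$, $q\in U$, are distinct, and the tour of $K(s,U)$ visits them in the cyclic order of $U$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is immediate from Lemma~\ref{lem:tree}(a). For (b), join a point of $R$ to the marks $x_q$, $q\in U$, by internally disjoint paths through $R$. This star lies in both of the disks $\overline R\subseteq\overline{\VR(s,U+s)}$, and its leaves lie on both boundaries. By Observation~\ref{obs:tour}, the marks have the same cyclic order along both boundaries. They lie on distinct edges of $\partial\VR(s,U+s)$, so the vertices $y(q,U)$ are distinct and have this order too. Now apply Observation~\ref{obs:tour} to $K(s,U)$.
\end{proof}

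For $p\in U$, let $\pred(p,U)$ be the predecessor of $p$ in the cyclic order of $U$. Let $w(p,U)$ be the number of moves that the tour of $K(s,U)$ makes from $y(\pred(p,U),U)$ to $y(p,U)$. By Lemma~\ref{lem:marks}(b), these portions partition the tour. Since $\V(U+s)$ has $2|U|$ vertices, Lemma~\ref{lem:tree}(b) gives
\begin{equation}\label{eq:walk}
\sum_{p\in U}w(p,U)=2\bigl(2\deg(s,U+s)-3\bigr)\le 8|U|.
\end{equation}

The algorithm uses $x_q$ only to compare it with points of $J(s,q)\cap\partial\VR(q,U)$ along $J(s,q)$. These points are vertices of $\V(U+s)$, so none is interior to the chosen edge of $\partial R$. Hence that edge can represent the mark, and each comparison takes constant time.

\section{Insertion of a neighbor}\label{sec:insert}

Let $U\subseteq N$ with $|U|\ge3$, let $p\in U$, and put $T=U\setminus\{p\}$ and $q=\pred(p,U)$. Given $\V(T)$ and $q$, we compute $\V(U)$ as follows.
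\begin{enumerate}\itemsep=0pt
\item \emph{Scan.} Go once around $\partial\VR(q,T)$, testing each edge for a conflict with $p$. At the first conflict, go to step~3.
\item \emph{Walk.} Find $y(q,T)$ by a second pass around $\partial\VR(q,T)$, using Lemma~\ref{lem:marks}(a). Follow the tour of $K(s,T)$ from this leaf. At each move, test the edge of $\V(T)$ that contains it for a conflict with $p$. At the first conflict, go to step~3.
\item \emph{Update.} Starting on the conflicting edge, make the tour of $K(p,T)$. Remove this tree and join its consecutive leaves by new edges.
\end{enumerate}

The next lemma is the main point of the proof. The search runs in the old diagram, but until it finds a conflict it sees only parts that also belong to the new one.

\begin{lemma}\label{lem:search}
Steps 1 and 2 find an edge that conflicts with $p$, in time $O(\deg(q,U)+w(p,U))$.
\end{lemma}

\begin{proof}
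Let $Z=\overline{\VR(p,U)}$. An edge of $\VR(q,T)$ that does not conflict with $p$ misses $Z$, so by Lemma~\ref{lem:local}(a) it is also an edge of $\VR(q,U)$. Thus, step~1 tests at most $\deg(q,U)+1$ edges.

Suppose it finds no conflict. Then the cycle $\partial\VR(q,T)$ misses $Z$ and is contained in the simple cycle $\partial\VR(q,U)$, so the two are equal. Hence the second pass takes time $O(\deg(q,U))$, and by Lemma~\ref{lem:marks}(a) it returns
\[y(q,T)=y(q,U)\notin Z.\]
Outside $Z$, the diagrams $\V(T)$ and $\V(U)$ coincide, including their labels. Therefore, Lemma~\ref{lem:local}(b), applied with $t=s$ to both diagrams, gives
\[K(s,T)\setminus Z=K(s,U)\setminus Z.\]
The way a tour continues depends only on the tree near the current point, and $Z$ is closed. So the tours of these two trees, started at their common leaf $y(q,U)$, are identical until they first reach $Z$.

After $w(p,U)$ moves, the tour of $K(s,U)$ is at $y(p,U)$, which lies on $\partial\VR(p,U)\subseteq Z$. Hence the tour of $K(s,T)$ also reaches $Z$ within its first $w(p,U)$ moves. The edge of $\V(T)$ on which it does so conflicts with $p$.
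\end{proof}

\begin{lemma}\label{lem:update}
Step 3 turns $\V(T)$ into $\V(U)$ in time $O(\deg(p,U))$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:local}(a), $\V(U)=\bigl(\V(T)\setminus K(p,T)\bigr)\cup\partial\VR(p,U)$. By Lemma~\ref{lem:tree} and Observation~\ref{obs:tour}, the tour of $K(p,T)$ has $O(\deg(p,U))$ moves and lists the vertices of $\partial\VR(p,U)$ in counterclockwise order. At a leaf, the two new edges separate $p$ from the two sites that label the old edge. The one leading to the next leaf thus has labels $p,r$, where $r$ is the site on the right of the tour as it departs. So each new edge is created in constant time. Every site that loses an edge receives a new one, to which we set its pointer.
\end{proof}

\section{A randomized incremental algorithm}\label{sec:algorithm}

In time $O(h)$ we traverse $\partial R$, choose the marks, and store $N$ in a doubly linked list in its cyclic order. Let $(p_1,\dots,p_m)$ be a uniformly random permutation of $N$, and let $N_i=\{p_1,\dots,p_i\}$. Following Chew~\cite{Chew90}, we proceed in two phases.

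In phase~1, for $i=m,\dots,3$, we record the predecessor of $p_i$ in the list and then remove $p_i$. The recorded site is $\pred(p_i,N_i)$. This takes time $O(m)$.

In phase~2, we build $\V(N_2)$ in constant time. For $i=3,\dots,m$, we insert $p_i$ into $\V(N_{i-1})$ as in Section~\ref{sec:insert}. By Lemmas~\ref{lem:search} and~\ref{lem:update}, the result is $\V(N)$.

\subsection{Time analysis}

\begin{lemma}\label{lem:time}
For $3\le i\le m$, the insertion of $p_i$ takes expected time $O(1)$.
\end{lemma}

\begin{proof}
Condition on the set $N_i=U$. Then $p_i$ is uniformly distributed in $U$. If $p_i=p$, then by Lemmas~\ref{lem:search} and~\ref{lem:update} the insertion time is at most a constant times
\[c(p)=\deg(\pred(p,U),U)+w(p,U)+\deg(p,U),\]
whatever the order of the earlier insertions. The map $p\mapsto\pred(p,U)$ is a permutation of $U$. Hence, by~\eqref{eq:deg} and~\eqref{eq:walk},
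\[\frac1i\sum_{p\in U}c(p)\le\frac{6i+8i+6i}{i}=20.\qedhere\]
\end{proof}

We obtain the theorem of Junginger and Papadopoulou.

\begin{theorem}\label{thm:deletion}
Let $\V(S)$ be a given abstract Voronoi diagram, let $s\in S$, and let $h$ be the complexity of $\partial\VR(s,S)$. In expected time $O(h)$ one can compute $\V(\sms)\cap\VR(s,S)$ and turn $\V(S)$ into $\V(\sms)$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:time}, we obtain $\V(N)$ in expected time $O(h)$. For any one $q\in N$, we find $y(q,N)$ and make the tour of $K(s,N)$ from there, in time $O(h)$. By Lemma~\ref{lem:neighbors}, this tree is $\V(\sms)\cap\overline R$, which proves the first claim.

Outside $\overline R$, the diagrams $\V(S)$ and $\V(\sms)$ coincide by Lemma~\ref{lem:local}(a). The leaves of the tree are the vertices of $\partial R$. The tour lists them in counterclockwise order, starting at the end of the edge that contains $x_q$. Thus, in one more pass around $\partial R$, we can replace this cycle by the tree and merge the two edges that meet at each leaf.
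\end{proof}

\section{Concluding remarks}

A neighbor of the deleted site may have many faces inside the deleted region, but they all belong to one connected region of the full diagram. Maintaining the full diagram of the neighbors lets one conflict reveal all these faces at once. Thus, one mark per site is enough, and no relaxed diagram is needed.

Junginger and Papadopoulou~\cite{JP} also adapt their technique to the farthest abstract Voronoi diagram and to the order-$(k{+}1)$ subdivision of an order-$k$ face. We have not reproved these extensions. In particular, Lemma~\ref{lem:tree} uses that regions are connected, which fails for farthest regions.

\end{document}
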